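\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Hilbertian fields and ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which bounds on ramification indices and residue degrees force an algebraic extension of a number field to be Hilbertian. No assumption on the Galois group is needed. We apply the criterion to infinite families of $\ell$-adic representations. In particular, over number fields, Jarden's theorem on the torsion field of an abelian variety extends to the maximal unramified extension of that field, and to infinitely many abelian varieties at once.
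\end{abstract}

\section{Introduction}

A field $M$ of characteristic zero is \textbf{Hilbertian} if Hilbert's irreducibility theorem holds over it. In geometric terms, given finitely many covers $\pi_i\colon X_i\to\PP^1$ of degree at least $2$, with $X_i$ smooth, projective and geometrically irreducible over $M$, infinitely many points of $\PP^1(M)$ lie in none of the sets $\pi_i(X_i(M))$; see \cite[Section 13.1]{FJ}, \cite[Chapter 3]{Serre}. An extension is an \textbf{$\mathcal H$-extension} if all of its intermediate fields are Hilbertian.

Number fields are Hilbertian, and one would like to know which of their infinite extensions are. The standard answers are sufficient conditions on the Galois group: Kuyk's theorem, Haran's diamond theorem \cite{Haran}, and the theorem of Bary-Soroker, Fehm and Wiese \cite{BFW} on extensions of finite abelian-simple length. Here we ask what the local invariants of an extension can tell, and we answer this question completely.

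Let $K$ be a number field, $M/K$ an algebraic extension and $v$ a finite prime of $K$. Let $e_v(M)$ and $f_v(M)$ be the least common multiples, as supernatural numbers, of the ramification indices $e(w/v)$ and of the residue degrees $f(w/v)$, where $w$ runs over the primes above $v$ in all finite subextensions of $M/K$. For a prime number $p$ and a finite Galois extension $L/K$, let $P_p(L)$ be the set of primes of $K$ that are unramified in $L$ and whose Frobenius has $p$-power order (possibly $1$). We call a family $(e_v,f_v)_v$ of supernatural numbers \textbf{$p$-saturated} if
\begin{enumerate}
\item[(i)] $p^\infty\mid f_v$ for almost all $v$, and
\item[(ii)] for some finite Galois extension $L/K$, we have $p^\infty\mid e_v$ for almost all $v\in P_p(L)$.
\end{enumerate}
``Almost all'' means all but finitely many. The extension $M/K$ is $p$-saturated if the family $(e_v(M),f_v(M))_v$ is.

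\begin{thm}\label{thm:criterion}
Let $K$ be a number field and $(e_v,f_v)_v$ a family of supernatural numbers indexed by its finite primes. The following are equivalent.
\begin{enumerate}
\item Every algebraic extension $M$ of $K$ with $e_v(M)\mid e_v$ and $f_v(M)\mid f_v$ for all $v$ is Hilbertian.
\item The family $(e_v,f_v)_v$ is $p$-saturated for no prime number $p$.
\end{enumerate}
If 2 fails for $p$, then 1 already fails for a pro-$p$ Galois extension of $K$.
\end{thm}

The criterion can be combined with that of \cite{BFW}.

\begin{thm}\label{thm:tower}
Let $N$ be a Galois extension of a number field $K$ that is $p$-saturated for no $p$. Let $N=K_0\subseteq K_1\subseteq\dots\subseteq K_m$, where each $K_i/K_{i-1}$ is Galois and its group is abelian or a product of finite simple groups. Then $K_m/K$ is an $\mathcal H$-extension.
\end{thm}

The case $N=K$ is \cite[Theorem 1.1]{BFW} for number fields.

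Our main application concerns Galois representations. Call a set $S$ of primes of $K$ \textbf{sparse} if, for every finite extension $L/K$, infinitely many primes outside $S$ split completely in $L$. Sets of density zero are sparse, but the complement of a sparse set may also be an arbitrarily fast growing sequence. A \textbf{finite representation} is a continuous representation with finite image, over any field.

\begin{thm}\label{thm:reps}
Let $K$ be a number field and $n\geq1$. For each prime number $\ell$ let $R_\ell$ be a set of continuous representations $\Gal(K)\to\GL_n(\overline\QQ_\ell)$. Let $S_\ell$ be the set of primes whose inertia group has infinite image under the semisimplification of some member of $R_\ell$. Assume that each $S_\ell$ is sparse; this is automatic when $R_\ell$ is finite. Then the field cut out by all members of all $R_\ell$, together with all finite $n$-dimensional representations of $\Gal(K)$, is an $\mathcal H$-extension of $K$.
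\end{thm}

For number fields this contains Theorems 1.2, 5.1 and 5.4 of \cite{BFW}, the first of which allows one representation for each $\ell$. Unlike the arguments of \cite{BFW} and of Thornhill \cite{Thornhill}, the proof does not use the Larsen--Pink theorem.

\begin{thm}\label{thm:av}
Let $K$ be a number field, $g\geq1$, and $S$ a sparse set of primes. Let $T$ be the field generated by the torsion points of all abelian varieties over $K$ of dimension at most $g$ with potentially good reduction outside $S$. Let $T^{\rm ur}$ be the maximal extension of $T$ unramified at all finite primes. Then every field between $K$ and $T^{\rm ur}$ is Hilbertian.
\end{thm}

Jarden \cite{Jarden} proved this for the subfields of the torsion field of one abelian variety over a number field, and \cite{BFW} extended his result to all Hilbertian base fields. The step from $T$ to $T^{\rm ur}$ leaves the class of groups treated there. Indeed, $T$ contains $\QQ^{\rm ab}$, and already the maximal unramified prosolvable extension of $\QQ^{\rm ab}$ has a free prosolvable Galois group of infinite rank \cite{Uchida}.

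These results fall short of a characterization of the Hilbertian subfields of $\overline\QQ$. Theorem~\ref{thm:criterion} is exact as a statement about local invariants, but a $p$-saturated field can be Hilbertian for global reasons, as the pseudo algebraically closed fields of \cite[Theorem 5.5]{BFW} are. We obtain an intrinsic necessary and sufficient condition only for the class of fields in Theorem~\ref{thm:exact}. Moreover, our base is a number field, whereas \cite{BFW} allows any Hilbertian field.

The local tools are classical. Prescribing Frobenius elements in specializations goes back to Fried \cite{Fried} and Ekedahl \cite{Ekedahl}, and prescribing inertia to Beckmann \cite{Beckmann}. Section~\ref{sec:local} records these facts in the uniform form that we need, and Section~\ref{sec:criterion} deduces Hilbertianity. The converse, in Section~\ref{sec:converse}, uses rational functions with bounded local values, as Bary-Soroker and Fehm \cite{BF} did for fields of totally $S$-adic numbers. The passage to towers follows the induction of \cite{BFW}, with a shorter group-theoretic step.

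\section{Covers of the line over local fields}\label{sec:local}

For a closed point of a curve over a local field $F$, residue degree and ramification index mean those of its field of definition over $F$.

\begin{lem}\label{lem:local}
Let $\pi\colon X\to\PP^1$ be a cover of degree at least $2$ over a number field $k$, with $X$ smooth, projective and geometrically irreducible. There are a prime number $p$, finite Galois extensions $C$ and $L$ of $k$, and a finite set $\Sigma$ of primes of $k$, containing those ramified in $C$, with the following properties. Let $v\notin\Sigma$, let $F/k_v$ be any finite extension, and put $d=[CF:F]$.
\begin{enumerate}
\item For all $\tau$ in some nonempty open subset of $F$, the fiber $\pi^{-1}(\tau)$ has a closed point whose residue degree is not coprime to $pd$.
\item If $L$ embeds into $F$ over $k$, then for all $\tau$ in some nonempty open subset of $F$, the fiber has a closed point whose ramification index is divisible by $p$.
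\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the Galois group of the Galois closure of $k(X)/k(t)$. It acts faithfully on the geometric generic fiber. Let $C$ be the constant field of this closure and $A\leq B$ the subgroup fixing $C$. By the Riemann--Hurwitz formula some $x\in X(\bar k)$ has ramification index $e>1$. Choose a prime $p\mid e$; then $p$ divides $|A|$. After a change of coordinate we may assume that $b=\pi(x)\neq\infty$. Let $L/k$ be a finite Galois extension over which $x$ is rational.

We prove 1. Spread the Galois closure out to an \'etale $B$-cover of an open subscheme $U$ of the affine line over the $\Sigma$-integers of $k$. By the Bertini--Noether theorem we may take $\Sigma$ so large that the geometric monodromy group is $A$ modulo every $v\notin\Sigma$.

Let $\kappa$ be the residue field of $F$. Its Frobenius determines, up to conjugacy, a coset of $A$ of order $d$ in $B/A$. By the Chebotarev theorem for function fields \cite[Proposition 6.4.8]{FJ}, every element of this coset is a Frobenius element above a point of $U(\kappa)$, provided that $|\kappa|$ exceeds a bound depending only on the spread-out cover. We enlarge $\Sigma$ so that this always holds.

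If $d=1$, choose an element of $A$ of order $p$. If $d>1$, choose any element of the coset; its order is divisible by $d$. In both cases the element has a cycle on the fiber whose length is not coprime to $pd$. Let $\tau$ be any lift to $\mathcal O_F$ of the corresponding point of $U(\kappa)$. The closed points above $\tau$ are unramified and their degrees are the cycle lengths. This gives 1.

We prove 2. Choose $s\in L(X)$ with a simple zero at $x$ and with neither a zero nor a pole at the other points above $b$. Let $\Phi(t,Z)\in L(t)[Z]$ be the characteristic polynomial of $s$ over $L(t)$. Its coefficients are regular at $b$, and
\[
\Phi(b,Z)=Z^e g(Z)\quad\text{with } g(0)\neq0,\qquad \Phi(t,0)=(t-b)u(t)\quad\text{with } u(b)\neq0,\infty .
\]
Enlarge $\Sigma$ so that, outside $\Sigma$, the coefficients of $\Phi$ and the function $u$ are quotients of integral polynomials in $t-b$ whose denominators have unit constant term, and so that $g(0)$ and $u(b)$ are units.

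Let $\tau\in F$ be such that $\tau-b$ is a uniformizer of $F$. Then $\Phi(\tau,Z)$ is integral, it is congruent to $Z^eg(Z)$, and its constant term is a uniformizer. By Hensel's lemma it has an Eisenstein factor of degree $e$. A root of this factor is the value of $s$ at a point above $\tau$. The ramification index of that point is therefore divisible by $e$.
\end{proof}

\section{Hilbertianity criterion}\label{sec:criterion}

\subsection{Frozen primes}

Let $M$ be an algebraic extension of the number field $K$, let $p$ be a prime number and let $L/K$ be finite Galois. Let $w$ be a prime of a finite subextension $E$ of $M/K$. By an \emph{extension} of $w$ we mean a prime $w'\mid w$ of a number field $E'$ with $E\subseteq E'\subseteq M$. We say that $w$ is \textbf{$(p,L)$-frozen} if at least one of the following holds.
\begin{enumerate}
\item[(F1)] $f(w'/w)$ is prime to $p$ for every extension $w'$ of $w$.
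\item[(F2)] $e(w'/w)$ is prime to $p$ for every extension $w'$ of $w$, and $w$ splits completely in $LE/E$.
\end{enumerate}
Each condition passes from $w$ to its extensions. We shall twice use the fact that an unramified extension of $E_w$ of degree $d$ has degree
\begin{equation}\label{eq:degree}
d/\gcd\bigl(d,f(w'/w)\bigr)
\end{equation}
after base change to $E'_{w'}$.

\begin{prop}\label{prop:frozen}
Suppose that for every $p$ and every finite Galois extension $L/K$, infinitely many primes of $K$ lie below a $(p,L)$-frozen prime. Then $M$ is Hilbertian.
\end{prop}

\begin{proof}
Suppose not. Then there are covers $\pi_i\colon X_i\to\PP^1$, $i=1,\dots,r$, as in the introduction, such that almost every $\tau\in M$ lies in some $\pi_i(X_i(M))$. They are defined over a number field $k$ with $K\subseteq k\subseteq M$. Let $p_i,C_i,L_i,\Sigma_i$ be given by Lemma~\ref{lem:local}, and let $L/K$ be a finite Galois extension containing all $L_i$.

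Choose pairwise distinct primes $v_1,\dots,v_r$ of $K$ such that $v_i$ lies below no prime of $\Sigma_i$, and lies below a $(p_i,L)$-frozen prime $w_i$ of a number field $E_i\subseteq M$. We may assume that $k\subseteq E_i$.

If $w_i$ satisfies (F1), replace it by an extension for which $d_i=[C_i(E_i)_{w_i}:(E_i)_{w_i}]$ is minimal. By \eqref{eq:degree}, every further extension $w'$ has the same value of $d_i$, and
\begin{equation}\label{eq:coprime}
\gcd\bigl(f(w'/w_i),\,p_id_i\bigr)=1 .
\end{equation}
All these properties pass to extensions, so we may assume that the fields $E_i$ are equal to a single field $E$.

Let $U_i\subseteq E_{w_i}$ be the open set of Lemma~\ref{lem:local}.1 in the case (F1) just treated, and that of Lemma~\ref{lem:local}.2 in the case (F2). Hilbert subsets of $E$ are dense in $\prod_i E_{w_i}$, by weak approximation and \cite[Theorem 3.5.3]{Serre}. Hence there are infinitely many $\tau\in E$ that lie in every $U_i$ and for which every fiber $\pi_i^{-1}(\tau)$ is reduced and irreducible over $E$.

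For one of these $\tau$ there are an index $i$ and a point $y\in X_i(M)$ with $\pi_i(y)=\tau$. Put $E'=E(y)\subseteq M$. The fiber is the spectrum of $E'$, so its closed points over $E_{w_i}$ correspond to the completions $E'_{w'}$ with $w'\mid w_i$. By the choice of $U_i$, one of these primes violates \eqref{eq:coprime} in the first case, and has $p_i\mid e(w'/w_i)$ in the second. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:sufficient}
If $M/K$ is $p$-saturated for no $p$, then $M/K$ is an $\mathcal H$-extension.
\end{thm}

\begin{proof}
The hypothesis passes to intermediate fields, so it suffices to show that $M$ is Hilbertian. We verify the assumption of Proposition~\ref{prop:frozen} for given $p$ and $L$.

Suppose that (i) fails. Then the $p$-part of $f_v(M)$ is finite for infinitely many $v$. For such $v$, a prime $w\mid v$ for which the $p$-part of $f(w/v)$ is maximal satisfies (F1).

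Suppose that (ii) fails. Then the $p$-part of $e_v(M)$ is finite for infinitely many $v\in P_p(L)$. For such $v$, choose a prime $w\mid v$ of a finite subextension $E$ for which the $p$-part of $e(w/v)$ is maximal. All extensions of $w$ have ramification index prime to $p$ over $w$. Replace $w$ by an extension for which $d=[LE_w:E_w]$ is minimal. Since $v\in P_p(L)$, the number $d$ is a power of $p$. If $d=1$, then $w$ satisfies (F2). If $d>1$, then minimality and \eqref{eq:degree} show that $w$ satisfies (F1).
\end{proof}

\subsection{Towers}

In this subsection $K$ may be any Hilbertian field. For finite groups $G_0\leq G$ and a finite group $A$ with an action of $G_0$, the twisted wreath product $A\wr_{G_0}G$ is the semidirect product of $G$ with the induced group $\mathrm{Ind}_{G_0}^G(A)$. The latter is a direct product of copies of $A$, which $G$ permutes as it permutes the cosets of $G_0$. We use the following consequence of \cite[Theorem 3.2]{Haran}; see also \cite[Theorem 3.1]{BFW}.

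\begin{thm}[Haran]\label{thm:haran}
Let $M/K$ be separable algebraic. Suppose that for all $\alpha\in M$ and $\beta\in K_s$ there are a finite Galois extension $E/K$ with $\beta\in E$, a field $E_0$ with $K(\alpha)\subseteq E_0\subseteq E\cap M$, and a Galois extension $\tilde N/K$ containing $EM$, with the following property. Put $G=\Gal(E/K)$ and $G_0=\Gal(E/E_0)$. For no nontrivial finite group $A$ with $G_0$-action is there a Galois extension $\hat F/K$ with $E\subseteq\hat F\subseteq\tilde N$ and an isomorphism $\Gal(\hat F/K)\cong A\wr_{G_0}G$ compatible with the projections to $G$. Then $M$ is Hilbertian.
\end{thm}

\begin{lem}\label{lem:support}
Let $H$ be a group with a normal subgroup $T=\prod_{x\in\Omega}T_x$, where $\Omega$ is finite and the factors $T_x$ are nontrivial and permuted by $H$. Let $J$ be a normal subgroup of $H$ that acts on $J\cap T$ by inner automorphisms of $J\cap T$. Then every orbit of $J$ on $\Omega$ has at most two points.
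\end{lem}

\begin{proof}
Suppose that $x$, $x^g$ and $x^h$ are distinct, with $g,h\in J$. Let $1\neq y\in T_x$. The commutator $z=y^{-1}y^g$ lies in $J\cap T$ and has support $\{x,x^g\}$. The support of $z^h$ contains $x^h$. But conjugation by elements of $T$ preserves supports, a contradiction.
\end{proof}

\begin{prop}\label{prop:step}
Let $N\subseteq N'$ be Galois extensions of $K$ such that $\Delta=\Gal(N'/N)$ is a direct product of an abelian group and of finite non-abelian simple groups. If $N/K$ is an $\mathcal H$-extension, then so is $N'/K$.
\end{prop}

\begin{proof}
Let $K\subseteq M\subseteq N'$. As $N/K$ is Galois, $[M:M\cap N]=[MN:N]$. If this degree is finite, then $M$ is a finite extension of a Hilbertian field, hence Hilbertian.

Otherwise we apply Theorem~\ref{thm:haran}. Given $\alpha$ and $\beta$, choose a finite Galois extension $E/K$ containing them such that $E_0=E\cap M$ satisfies $[E_0N:N]\geq3$. Put $\tilde N=EN'$, and suppose that a field $\hat F$ as in the theorem exists. Let $H=\Gal(\hat F/K)$ and $T=\Gal(\hat F/E)$, and let $J$ be the image of $\Gal(\tilde N/N)$ in $H$. Then $J$ is normal in $H$, and it has an orbit of length $[E_0N:N]\geq 3$ on the factors of $T$.

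The group $J\cap T$ is the image of $Y=\Gal(\tilde N/EN)$. Restriction to $N'$ identifies $Y$ with a closed normal subgroup of $\Delta$. Such a subgroup is the product of a central subgroup with some of the non-abelian simple factors \cite[Lemma 2.4]{BFW}. So $\Delta$ acts on $Y$ by inner automorphisms of $Y$. Hence $J$ acts on $J\cap T$ by inner automorphisms of $J\cap T$, contrary to Lemma~\ref{lem:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Put $N_0=N$. Let $N_j$ be the compositum of all finite Galois extensions of $N_{j-1}$ with abelian or simple group. Each $N_j$ is Galois over $K$, and $\Gal(N_j/N_{j-1})$ has the form required in Proposition~\ref{prop:step}, by \cite[Lemma 2.5]{BFW}. By Theorem~\ref{thm:sufficient} and induction, each $N_j/K$ is an $\mathcal H$-extension.

It remains to see that $K_j\subseteq N_j$. If $K_{j-1}\subseteq N_{j-1}$, then $N_{j-1}/K_{j-1}$ is Galois. Thus $\Gal(K_jN_{j-1}/N_{j-1})$ is a closed normal subgroup of $\Gal(K_j/K_{j-1})$, hence a product of an abelian group and of finite simple groups. Therefore $K_j\subseteq N_j$.
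\end{proof}

\section{Non-Hilbertian fields}\label{sec:converse}

\subsection{A cyclic cover}

From now on $K$ is again a number field. For a Galois cover of $\PP^1$ over $K$ with group $\ZZ/p\ZZ$, a number field $E\supseteq K$ and an unbranched point $\tau\in E$, we write $E_\tau$ for the field generated over $E$ by a point above $\tau$. It is cyclic over $E$ of degree $1$ or $p$.

\begin{lem}\label{lem:cover}
Let $L/K$ be a finite Galois extension containing the $p$-th roots of unity. There is a finite set $S_0$ of places of $K$, containing the archimedean places, those above $p$ and those ramified in $L$, with the following property. Let $S\supseteq S_0$ be finite, and for each $v\in S$ let $N_v/K_v$ be a Galois extension. Then there is a geometrically irreducible Galois cover $Y\to\PP^1$ over $K$ with group $\ZZ/p\ZZ$ such that, for almost all $\tau\in\bar K$, every number field $E\supseteq K(\tau)$ and every place $w\mid v$ of $E$:
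\begin{enumerate}
\item if $v\in S$ and $E_w\subseteq N_v$, then $E_\tau E_w\subseteq N_v$;
\item if $v\notin S$ and $w$ does not split completely in $LE$, then $w$ is unramified in $E_\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose nonzero primitive elements $\theta,\theta'$ of $L/K$ that are not conjugate over $K$. Let $\chi\in H^1(L(u),\ZZ/p\ZZ)$ be a Kummer character of $(1+\theta u)/(1+\theta'u)$, and let $\psi\in H^1(K(u),\ZZ/p\ZZ)$ be its corestriction. The restriction of $\psi$ to $L(u)$ is the sum of the conjugates of $\chi$. So it is the Kummer character of
\[
g(u)=\prod_{\sigma\in\Gal(L/K)}\Bigl(\frac{1+\sigma(\theta)u}{1+\sigma(\theta')u}\Bigr)^{c_\sigma}
\]
for certain integers $c_\sigma$ prime to $p$. The cover $Y_0\to\PP^1$ defined by $\psi$ is therefore ramified at $-1/\theta$. Since $\chi$ vanishes over $L((u))$, the class $\psi$ vanishes over $K((u))$. Hence $Y_0$ has a section given by power series over $K$. These series are algebraic, so for each place $v$ they converge on a disc $|u|_v<\varepsilon_v$.

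Let $S_0$ consist of the archimedean places, the primes above $p$, and the primes at which $\theta$, $\theta'$, or the discriminant of one of their minimal polynomials is not a unit.

Let $S'$ be the set of $v\in S$ for which $N_v$ is not algebraically closed. If $D\geq2$ is sufficiently divisible, then for each $v\in S'$ there is a monic separable polynomial of degree $D$ over $K_v$ with no root in $N_v$. For real $v$ this is clear. For finite $v$, take the minimal polynomial of a generator of an extension of degree $D$ not contained in $N_v$, and use that $N_v/K_v$ is Galois. By weak approximation and Krasner's lemma, a single monic separable $h\in K[t]$ of degree $D$ has no root in any $N_v$, $v\in S'$. The elements of $N_v$ stay at a positive distance from the roots of $h$ (for finite $v$, by Krasner's lemma again). So $|h|_v$ is bounded below on $N_v$ by a positive constant.

Choose $c\in K^\times$ so small at the places of $S'$ that $\gamma=c/h$ satisfies $|\gamma(\tau)|_v<\varepsilon_v$ for all $v\in S'$ and $\tau\in N_v$. By avoiding finitely many $c$, we arrange that $\gamma$ is unramified above $-1/\theta$. Let $Y$ be the normalized pullback of $Y_0$ along $\gamma$. It is ramified and of prime degree, hence geometrically irreducible. We exclude the finitely many $\tau$ for which $\gamma(\tau)$ is $\infty$ or a branch point of $Y_0$.

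Assertion 1 is empty for $v\in S\smallsetminus S'$. For $v\in S'$, the convergent section gives an $E_w$-point above $\tau$.

For Assertion 2 put $a=\gamma(\tau)\in E$, and fix a prime of $LE$ above $w$. If $a$ is not $w$-integral, all the elements $1+\sigma(\theta)a$ and $1+\sigma(\theta')a$ have the same valuation. If $a$ is $w$-integral, they are all units. For otherwise a conjugate of $\theta$ or $\theta'$ would reduce into the residue field of $w$, and Hensel's lemma would embed $L$ into $E_w$. In both cases $g(a)$ is a unit. Since $v\nmid p$ and $v$ is unramified in $L$, the prime $w$ is unramified in $LE(g(a)^{1/p})$. This field contains $E_\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Theorem~\ref{thm:sufficient} shows that 2 implies 1. Conversely, suppose that $(e_v,f_v)_v$ is $p$-saturated, and let $L$ be as in (ii). Enlarging $L$ shrinks $P_p(L)$, so we may assume that $L$ contains the $p$-th roots of unity. Let $S\supseteq S_0$ be a finite set containing all exceptions to (i) and (ii).

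Let $N$ be the maximal pro-$p$ extension of $K$ in which the places of $S$ split completely and which is unramified outside $P_p(L)$. Then $e_v(N)\mid e_v$ and $f_v(N)\mid f_v$ for all $v$. We show that $N$ is not Hilbertian.

Apply Lemma~\ref{lem:cover} with $N_v=K_v$ for $v\in S$. Let $\tau\in N$ lie outside the exceptional set, and let $E\subseteq N$ be a finite Galois extension of $K$ containing $\tau$. The places above $S$ split completely in $E_\tau/E$. Let $v\notin S\cup P_p(L)$ and $w\mid v$. The residue degree $f(w/v)$ is a power of $p$, while the order of the Frobenius of $v$ in $L$ is not. Hence $w$ does not split completely in $LE$, and so it is unramified in $E_\tau$.

The Galois closure of $E_\tau/K$ is a compositum of cyclic extensions of $E$ of degree dividing $p$. It is therefore a $p$-extension of $K$, completely split at $S$ and unramified outside $P_p(L)$. Thus $E_\tau\subseteq N$. So almost every $\tau\in N$ lifts to $Y(N)$, and $N$ is not Hilbertian. \qed

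\section{Galois representations}

\subsection{Inertia in bounded dimension}

\begin{lem}\label{lem:inertia}
Let $v\nmid p$ be a prime of $K$ with residue field of order $q$. Let $\sigma$ be a topological generator of a Sylow $p$-subgroup of an inertia group $I_v\leq\Gal(K)$, and put $c=\prod_{d=1}^n(q^d-1)$. Then $\rho(\sigma)^{cp^n}=1$ for every continuous representation $\rho$ of $\Gal(K)$ of dimension at most $n$ that is
\begin{enumerate}
\item finite, or
\item $\ell$-adic with $\ell\neq p$ (here $v\mid\ell$ is allowed), or
\item $p$-adic with $\rho(I_v)$ finite.
\end{enumerate}
\end{lem}

\begin{proof}
This is the argument of Grothendieck's monodromy theorem \cite[Appendix]{ST}. The Sylow subgroup is isomorphic to $\ZZ_p$ and injects into the tame quotient of $I_v$. By the Frattini argument some Frobenius lift normalizes it, so $\sigma$ is conjugate to $\sigma^q$. The $q$-th power map therefore permutes the eigenvalues of $\rho(\sigma)$. Hence $u=\rho(\sigma)^c$ is unipotent. It also topologically generates a pro-$p$ group.

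If the coefficient field has characteristic $p$, then $u^{p^n}=1$. In any other characteristic, a unipotent matrix of $p$-power order is trivial. This settles cases 1 and 3. In case 2, a nontrivial unipotent matrix topologically generates a copy of $\ZZ_\ell$, which is not pro-$p$.
\end{proof}

\begin{prop}\label{prop:reps}
Let $R$ be a set of finite and $\ell$-adic representations of $\Gal(K)$, for varying $\ell$, and let $N$ be the field they cut out. For each $p$ let $S_p$ be the set of primes $v$ such that either the members of $R$ ramified at $v$ have unbounded dimension, or some $p$-adic member of $R$ has infinite image on $I_v$. If every $S_p$ is sparse, then $N^{\rm ur}/K$ is $p$-saturated for no $p$. In particular it is an $\mathcal H$-extension.
\end{prop}

\begin{proof}
Let $v\notin S_p$ with $v\nmid p$. By Lemma~\ref{lem:inertia} a nonzero power of $\sigma$ acts trivially on $N$. Thus the $p$-part of $e_v(N^{\rm ur})=e_v(N)$ is finite. For every $L$, infinitely many such $v$ split completely in $L$, and so lie in $P_p(L)$. Hence (ii) fails. The last assertion follows from Theorem~\ref{thm:sufficient}.
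\end{proof}

\subsection{Proofs of Theorems~\ref{thm:reps} and~\ref{thm:av}}

For Theorem~\ref{thm:reps}, let $N$ be cut out by the semisimplifications of the members of all $R_\ell$ and by all finite $n$-dimensional representations. By Proposition~\ref{prop:reps}, $N/K$ is $p$-saturated for no $p$. For $\rho\in R_\ell$, the group $\rho(\Gal(N))$ is conjugate to a group of upper unitriangular matrices, so its derived length is at most $n$. The field in the theorem is therefore obtained from $N$ by at most $n$ successive abelian extensions, and Theorem~\ref{thm:tower} applies.

It remains to justify the assertion about finite $R_\ell$. Every continuous representation into $\GL_n(\overline\QQ_\ell)$ is defined over a finite extension of $\QQ_\ell$ \cite[Lemma 4.1]{BFW}. By a theorem of Khare and Rajan \cite{KR}, a continuous semisimple representation of $\Gal(K)$ over such a field is ramified only at a set of primes of density zero. So $S_\ell$ has density zero when $R_\ell$ is finite. \qed

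\medskip

For Theorem~\ref{thm:av}, apply Proposition~\ref{prop:reps} to the Tate modules of all the abelian varieties in question. They have dimension at most $2g$. If $v\notin S$ and $v\nmid p$, potentially good reduction implies that $I_v$ has finite image on each $p$-adic Tate module \cite[Theorem 2]{ST}. So $S_p$ is contained in the union of $S$ and a finite set, and is sparse. \qed

\section{Further applications}

\subsection{Restricted ramification}

For a set $S$ of finite primes of $K$, let $K_S$ be the maximal extension of $K$ unramified at all finite primes outside $S$.

\begin{thm}
The extension $K_S/K$ is an $\mathcal H$-extension if and only if $P_p(L)\smallsetminus S$ is infinite for every prime number $p$ and every finite Galois extension $L/K$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:criterion} with $e_v=1$ for $v\notin S$, and with all other $e_v$ and all $f_v$ equal to $\prod_\ell\ell^\infty$.
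\end{proof}

The answer is not governed by density. Over $\QQ$, the set $S$ of primes congruent to $3$ modulo $4$ is sparse, so every subfield of $\QQ_S$ is Hilbertian. The set $S'$ of primes congruent to $1$ modulo $4$ equals $P_3(\QQ(i))$, so $\QQ_{S'}$ contains a non-Hilbertian pro-$3$ extension of $\QQ$.

\subsection{Fields without locally trivial extensions}

For the following class of fields, Hilbertianity itself is a local property.

\begin{thm}\label{thm:exact}
Let $N/K$ be Galois, and assume that $N$ has no nontrivial cyclic extension in which all places split completely. Then $N$ is not Hilbertian if and only if there are a prime number $p$ and a finite Galois extension $L/K$ such that, for almost all $v$,
\begin{enumerate}
\item $p^\infty\mid f_v(N)$, and
\item $p^\infty\mid e_v(N)$ whenever the primes of $N$ above $v$ split completely in $LN$.
\end{enumerate}
\end{thm}

\begin{proof}
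Suppose that no such pair $(p,L)$ exists. A prime $v$ violating 1 lies below a prime satisfying (F1). A prime $v$ violating 2 lies below a prime satisfying (F2) in a sufficiently large finite subextension. So $N$ is Hilbertian by Proposition~\ref{prop:frozen}.

Conversely, let $(p,L)$ be given. We may assume that $L$ contains the $p$-th roots of unity. For each place $v$ put $N_v=NK_v$. Apply Lemma~\ref{lem:cover} with a finite set $S\supseteq S_0$ containing the exceptional primes. Let $\tau\in N$ lie outside the exceptional set of the lemma, and put $E=K(\tau)$. We claim that every place of $N$ splits completely in $NE_\tau$.

For places above $S$ this is Lemma~\ref{lem:cover}.1. Let $v\notin S$. By 1, the residue field of $N_v$ has no extension of degree $p$. If $L\not\subseteq N_v$, then the places above $v$ are unramified by Lemma~\ref{lem:cover}.2, hence split. If $L\subseteq N_v$, then the value group of $N_v$ is $p$-divisible by 2. Since $v\nmid p$ and $N_v$ contains the $p$-th roots of unity, every element of $N_v$ is then a $p$-th power. So $N_v$ has no cyclic extension of degree $p$, and the claim follows.

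By the assumption on $N$ we get $E_\tau\subseteq N$. Thus almost every $\tau\in N$ lifts to $Y(N)$, and $N$ is not Hilbertian.
\end{proof}

\end{document}
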